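\documentclass[reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathfrak G}
\newcommand{\g}{\mathfrak g}
\newcommand{\germ}{\mathrm{germ}}

\title[Global extension of local fields by a dimension count]
{On the global extension of local fields by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Herrera, Javaloyes and
Piccione that, on a simply connected manifold, every local field of an admissible
regular sheaf extends to a global one. The proof consists of a dimension count on
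plane convex sets, followed by the filling of one triangle. It uses no covering
space theory, no local triviality of the sheaf, and no separate argument for the
existence or the homotopy invariance of continuation along curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Infinitesimal symmetries of a geometric structure are usually found on small open
sets, while their applications call for globally defined fields. Passing from the
former to the latter is, for instance, a step in D'Ambra's study \cite{Dambra} of the
isometry groups of compact analytic Lorentz manifolds.

The subject begins with Nomizu \cite{Nomizu}, who showed that local Killing fields
of a simply connected analytic Riemannian manifold extend globally. Ledger and
Obata \cite{LedgerObata} treated conformal fields, and Amores \cite{Amores} treated
$G$-structures of finite type. Herrera, Javaloyes and Piccione then isolated the
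underlying principle in their main theorem \cite[Theorem~3.8]{HJP}: on a simply
connected manifold, extension holds for every sheaf of vector fields that has unique
continuation and whose spaces of germs all have the same finite dimension $k$.
They apply it to Finsler and pseudo-Finsler metrics and to sprays. The aim of this
note is to give a simpler proof of that theorem, under the same hypotheses.

The proof in \cite{HJP} constructs special neighborhoods, and then shows in turn
that germs can be transported along curves, that the transport is unique, that it is
homotopy invariant, and that it yields a global field. The other standard route is
to check that the sheaf is locally constant, so that its germs form a covering
space, and to quote the triviality of coverings of a simply connected manifold; see
Bazdar \cite[Section~2]{Bazdar} for this method in the case of parallel sections.
This is brief on the page, but the quoted theorem contains the same steps, in the form
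of path lifting, unique lifting and homotopy lifting
\cite[Propositions~1.30, 1.33, 1.34]{Hatcher}. One may also regard the fields as
parallel sections of a flat connection, as in \cite{ConsoleOlmos} for Killing
fields, and then the work is done by the theory of parallel transport.

These routes all build the continuation of a given germ. Here we count the
continuations of all germs at once. Given a continuous map from a compact convex set
$C\subset\R^2$ to the manifold, let $S(C)$ be the space of continuations of germs
over $C$. The argument has two steps.
\begin{itemize}
\item Unique continuation gives $\dim S(C)\le k$. If a line cuts $C$ into pieces $A$
and $B$, it follows that $\dim S(C)\ge\dim S(A)+\dim S(B)-k$. Bisection then gives
$\dim S(C)=k$ (Proposition~\ref{prop:count}).
\item We choose one curve from the base point to each point, and continue the given
germ along it. A single triangle shows that the resulting germs belong to one global
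field (Theorem~\ref{thm:main}).
\end{itemize}

The tools are classical. The closest earlier argument is the proof that a local
system on a simply connected space is constant, in which one pulls the sheaf back to
an interval and to a square and glues along connected intersections; see
\cite{Schapira}, and \cite{Achar} for background. Our sections along a map are the
sections of the usual inverse image sheaf, and over an interval they are the
transports of \cite[Definition~2.1]{HJP}. The inequality above is the beginning of
the Mayer--Vietoris sequence. The bisection is borrowed from Goursat's proof of
Cauchy's theorem \cite{Goursat}, and the triangle from the usual construction of a
primitive of a holomorphic function. What this note contributes is their combination
into a count that works directly from the two hypotheses, which we have not found in
the literature. Section~\ref{sub:comparison} describes what is saved. The proof
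uses none of the results just cited, only linear algebra and elementary
point-set topology.

\section{Sheaves of local fields and sections along a map}

This section fixes the terminology, which follows \cite{HJP}, and introduces the
vector spaces whose dimension is to be computed.

\subsection{Admissible and regular sheaves}
Let $M$ be a differentiable manifold, and let $\F$ be a sheaf of vector spaces of
smooth vector fields on $M$. Thus each $\F(U)$ is a linear space of vector fields on
the open set $U$, and a field belongs to $\F$ if and only if it does so locally.
By a \emph{local field} we always mean an element of $\F(U)$ with $U$ open, non-empty
and \emph{connected}. We write $\G_p$ for the stalk of $\F$ at $p$, and
$\germ_pK\in\G_p$ for the germ of a local field $K$.

The sheaf has the \emph{unique continuation property} if a local field that vanishes
on a non-empty open set vanishes identically. Equivalently:
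\begin{equation}\label{eq:UC}
\text{the germs of a local field are either all zero or all non-zero.}
\end{equation}
It is \emph{admissible} if, moreover, $\dim\F(U)$ is bounded as $U$ ranges over the
connected open sets. An admissible sheaf is \emph{regular} if
$\kappa_p=\max\dim\F(U)$, the maximum being over the connected open neighborhoods of
$p$, is independent of $p$.

By \eqref{eq:UC}, each such $\F(U)$ injects into $\G_p$, and any finitely many germs
at $p$ have representatives on a common $U$. Hence $\kappa_p=\dim\G_p$. So $\F$ is
admissible and regular exactly when \eqref{eq:UC} holds and there is an integer
$k\ge0$ with
\begin{equation}\label{eq:k}
\dim\G_p=k\qquad\text{for all }p\in M.
\end{equation}

\subsection{Sections along a map}
Let $C\subset\R^2$, and let $f:C\to M$ be continuous.

\begin{defi}
A \emph{section along $f$} over $A\subset C$ is a family $\sigma(x)\in\G_{f(x)}$,
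$x\in A$, such that every point of $A$ has a neighborhood in $A$ on which
$\sigma(x)=\germ_{f(x)}K$ for a single local field $K$. The sections over $A$ form a
vector space, denoted by $S(A)$.
\end{defi}

Sections can be restricted to subsets. They can also be glued: if $A$ and $B$ are
closed, two sections over $A$ and $B$ that agree on $A\cap B$ define a section over
$A\cup B$. Indeed, at a point $x\in A\cap B$ the two representing fields have the same
germ at $f(x)$, so they coincide near $f(x)$ and either one represents both sections
near $x$. Any other point of $A\cup B$ has a neighborhood that meets only one of the
two sets. Therefore $S(A\cup B)$ is isomorphic to the kernel of
\[
S(A)\oplus S(B)\longrightarrow S(A\cap B),\qquad
(\sigma,\tau)\longmapsto\sigma|_{A\cap B}-\tau|_{A\cap B},
\]
and so
\begin{equation}\label{eq:MV}
\dim S(A)+\dim S(B)\le\dim S(A\cup B)+\dim S(A\cap B).
\end{equation}

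\section{The global extension property}

From now on $\F$ is admissible and regular, and $k$ is as in \eqref{eq:k}.

\subsection{The dimension count}
We will apply the following statement to segments and to triangles.

\begin{prop}\label{prop:count}
Let $C\subset\R^2$ be compact and convex, let $f:C\to M$ be continuous, and let
$a\in C$. Then the map $S(C)\to\G_{f(a)}$, $\sigma\mapsto\sigma(a)$, is an
isomorphism.
\end{prop}

\begin{proof}
By \eqref{eq:UC}, the set where a section vanishes is open, and so is its complement.
Hence, over any non-empty convex $A\subset C$, evaluation at a point is injective, and
$\dim S(A)\le k$. It remains to show that $\dim S(C)\ge k$.

Suppose that $\dim S(C)<k$. A line that meets $C$ cuts it into compact convex sets $A$
and $B$, with $A\cap B$ convex and non-empty. By \eqref{eq:MV},
\[
\dim S(A)+\dim S(B)<k+k,
\]
so one of the two pieces again has a space of sections of dimension less than $k$.
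Repeat the cut on that piece, using alternately the vertical and the horizontal line
through the midpoint of its projection onto the corresponding axis. This gives
non-empty compact convex sets $C\supset C_1\supset C_2\supset\cdots$ with
$\dim S(C_j)<k$ and with diameters tending to zero. Let $z$ be their common point.

Represent a basis of $\G_{f(z)}$ by fields $K_1,\dots,K_k$ on a connected open
neighborhood $U$ of $f(z)$. For large $j$ we have $f(C_j)\subset U$. The $k$ sections
$x\mapsto\germ_{f(x)}K_i$ over $C_j$ are linearly independent, because their values at
$z$ are. This contradicts $\dim S(C_j)<k$.
\end{proof}

\subsection{The extension theorem}
The main result follows by applying the proposition to one triangle.

\begin{thm}[{Herrera--Javaloyes--Piccione \cite[Theorem~3.8]{HJP}}]\label{thm:main}
Let $\F$ be an admissible regular sheaf of vector fields on a connected and simply
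connected manifold $M$. Then every germ $\g\in\G_p$, $p\in M$, is the germ of exactly
one $K\in\F(M)$. Likewise, every $\widetilde K\in\F(U)$, with $U$ open, non-empty and
connected, is the restriction of exactly one $K\in\F(M)$.
\end{thm}

\begin{proof}
For each $q\in M$ choose a curve $\gamma_q:[0,1]\to M$ from $p$ to $q$, with
$\gamma_p$ constant. By Proposition~\ref{prop:count}, there is a unique section along
$\gamma_q$ with initial value $\g$. Call its final value $\g_q\in\G_q$. Then $\g_p=\g$.
Let $K_q\in\F(U_q)$ be a local field representing $\g_q$. We claim that
\begin{equation}\label{eq:claim}
\germ_rK_q=\g_r\qquad\text{for all }r\in U_q.
\end{equation}

Take a plane triangle $\Delta$ with vertices $a,b,c$. Map the side $ab$ to $M$ by
$\gamma_q$, the side $ac$ by $\gamma_r$, and the side $bc$ by a curve from $q$ to $r$
in $U_q$. Since $M$ is simply connected, this map of $\partial\Delta$ extends to a
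continuous map $f:\Delta\to M$. By Proposition~\ref{prop:count}, there is
$\sigma\in S(\Delta)$ with $\sigma(a)=\g$. Restricting $\sigma$ to $ab$ and to $ac$
gives $\sigma(b)=\g_q$ and $\sigma(c)=\g_r$. Over the side $bc$, the sections $\sigma$
and $x\mapsto\germ_{f(x)}K_q$ agree at $b$. By the same proposition they agree at $c$,
and this is \eqref{eq:claim}.

By \eqref{eq:claim}, the fields $K_q$ coincide wherever their domains overlap. They
therefore define $K\in\F(M)$, and $\germ_pK=\g$. Uniqueness follows from
\eqref{eq:UC}. For the second statement, pick $p\in U$ and take
$\g=\germ_p\widetilde K$. Then $K|_U-\widetilde K$ has zero germ at $p$, so it
vanishes by \eqref{eq:UC}.
\end{proof}

\subsection{Remarks on the argument}\label{sub:comparison}

\begin{rem}[What is saved]
Written out in full, the proof by local systems or by coverings has the following
steps:
\begin{enumerate}
\item the sheaf is locally constant;
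\item germs continue uniquely along curves;
\item germs continue over homotopies;
\item the final germ is independent of the curve;
\item the final germs fit together locally.
\end{enumerate}
The proof in \cite{HJP} has the same outline. Above, step (1) does not occur: the only
local existence statement used is that $k$ germs at one point have representatives.
Steps (2) and (3) are one count, which needs neither a Lebesgue number nor a grid of
continuations matched cell by cell. Steps (4) and (5) are replaced by the single
identity \eqref{eq:claim}, so curves are never concatenated, and a curve is never
deformed while a germ is tracked along it.
\end{rem}

\begin{rem}[Scope]
The differentiable structure plays no role. The same proof applies to a sheaf of
vector spaces over any field that satisfies \eqref{eq:UC} and \eqref{eq:k}, on any
simply connected and locally path connected space. The finiteness of $k$, on the other
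hand, is essential to the count. In particular, we do not reprove the
monodromy criterion \cite[Proposition~2.4]{HJP} for sheaves of arbitrary rank, which is
no longer needed for Theorem~\ref{thm:main}.
\end{rem}

\end{document}
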